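\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\myu}{\bm{u}}
\newcommand{\myc}{\bm{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\sloppy

\title{``Hat-Guessing'' Codes That Meet\\ the Lov\'asz Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a new construction of zero-error codes and use it to prove an achievability counterpart of Lov\'asz's bound. To every connected bipartite graph we associate a channel and one additional input, and we show that this input increases the zero-error capacity if and only if it increases the Lov\'asz theta function. The result extends to weighted inputs. For generic weights, codes of bounded length do not reach the threshold. The construction rests on an exchange theorem, valid for all channels, in which overlapping codewords are separated by playing a guessing game.
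\end{abstract}

\section{Introduction}

The zero-error capacity $C_0$, introduced by Shannon \cite{shannon}, is the rate at which the reliability function $E(R)$ of a channel ceases to be infinite. The main tool for bounding it from above is the function $\vartheta$ of Lov\'asz \cite{lovasz}. Dalai \cite{dalai} combined this function with Gallager's expurgation and obtained an upper bound to $E(R)$ which is finite at all rates above $\log\vartheta$. It is natural to ask whether the room left by such bounds can be used by actual codes.

In general it cannot \cite{haemers}, and there are even channels for which coding is useless although $\vartheta$ exceeds the number of distinguishable inputs \cite{peeters}. Positive answers are scarce. Those known to us are derived from a short code that meets the bound, such as Shannon's code for the pentagon, or they use a second channel tailored to the first \cite{adrsw}. Longer constructions \cite{bh,itty,bpz} improve on trivial codes, but they stop short of $\vartheta$. The difficulty is that $\vartheta$ expresses a quadratic inequality between vectors whose components can cancel, while a code must separate every single pair of words.

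In this paper we build codes which reproduce this quadratic inequality exactly. We first prove, for arbitrary channels, that an optimal code must satisfy a certain exchange condition (Theorem~\ref{th:exchange}). We then consider a family of channels, one for each connected bipartite graph, to which a further input is added. We prove that the new input increases the capacity if and only if it increases $\vartheta$ (Theorem~\ref{th:main}). In the smallest example of interest there are six inputs, and the new one has a weight $a$. It helps in one channel use when $a>1/3$, and Shannon's code makes it help when $a>2/9$. The true threshold is the value $1/9$ given by $\vartheta$.

Our result locates the threshold; it does not give the value of the capacity beyond it, and it does not apply to the odd cycles.

\section{Basic notions}

\subsection{Zero-error codes with weights}

Let $G$ be the confusability graph of a channel with finite input alphabet $\X$. We write $x\perp x'$ if the two inputs are distinguishable, that is, distinct and not adjacent. For words of equal length, $\bm{x}\perp\bm{x}'$ means that $x_i\perp x_i'$ for some $i$. For two sets of words, $A\perp A'$ means that this holds for every $\bm{x}\in A$ and $\bm{x}'\in A'$. A \emph{code} is a set of pairwise distinguishable words.

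Give each input a weight $p(x)>0$. The weight of a word is the product of the weights of its letters, and the weight of a set of words is the sum of their weights. Let $\alpha_n(G,p)$ be the largest weight of a code of length $n$, and let
\begin{equation}
\Theta(G,p)=\sup_n \alpha_n(G,p)^{1/n}.
\end{equation}
For unit weights we omit $p$, and $C_0=\log\Theta(G)$. Logarithms are natural.

Integer weights describe an ordinary channel, in which each input $x$ is replaced by $p(x)$ copies. Copies of the same input are distinguishable, and copies of different inputs are related as the originals are. The largest code of length $n$ for this channel has $\alpha_n(G,p)$ words. Indeed, a weighted code can be expanded into all its copies, and the reverse inequality follows by keeping, independently in each coordinate, one random copy of each input.

\subsection{Orthonormal representations}

An orthonormal representation of $G$ is a family of unit vectors $\myu_x$ with $\myu_x^\dagger\myu_{x'}=0$ whenever $x\perp x'$. Set
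\begin{equation}
\vartheta(G,p)=\min_{\{\myu_x\},\,\myc}\ \max_x\frac{p(x)}{|\myu_x^\dagger\myc|^2},
\end{equation}
where the handle $\myc$ is a unit vector. The vectors $\myu_{\bm{x}}=\myu_{x_1}\otimes\cdots\otimes\myu_{x_n}$ of a code $C$ are orthonormal, so Bessel's inequality gives
\begin{equation}
\sum_{\bm{x}\in C}|\myu_{\bm{x}}^\dagger\myc^{\otimes n}|^2\leq 1 .
\label{eq:bessel}
\end{equation}
This proves Lov\'asz's bound $\Theta(G,p)\leq\vartheta(G,p)$. For integer weights, $\vartheta(G,p)$ is the usual theta function of the channel with copies \cite{knuth}.

\subsection{A guessing game}

Two teams of players wear hats, with colours from a set of size $M$. Each player sees only the hats of the other team and must guess the colour of his own. We need the following result of Butler, Hajiaghayi, Kleinberg and Leighton \cite{bhkl}, whose short proof we recall.

\begin{lemma}
\label{lem:hats}
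If both teams have at least $j_0=M^{M^{M-1}}$ players, there is a strategy under which, for every choice of the hats, some player guesses correctly.
\end{lemma}

\begin{IEEEproof}
We use $M-1$ players of the first team, and call $\bm{d}$ the vector of their hats. For each map $\varphi$ from such vectors to colours, one player of the second team guesses $\varphi(\bm{d})$. The first team lists the vectors $\bm{d}$ for which all these guesses would be wrong. On any $M$ distinct vectors some $\varphi$ takes all the $M$ values, so the list has at most $M-1$ entries. The $i$-th player of the first team guesses the $i$-th component of the $i$-th entry, if there is one. If the second team fails, the true $\bm{d}$ is on the list, and the corresponding player is right.
\end{IEEEproof}

The idea of using this game to build zero-error codes comes from the recent construction of graphs with independence number two and unbounded capacity \cite{openai}.

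\section{An ``exchange'' theorem}
\label{sec:exchange}

Suppose that several codes of weight one share a common part $A$. In each of them, removing $A$ makes room for some new word. The new words may be pairwise distinguishable even though no single one of the codes has room for them all. We show that, as far as the question $\Theta>1$ is concerned, this obstacle can be ignored.

\begin{theorem}
\label{th:exchange}
Let $(G,p)$ be any weighted graph, and let $A,D\subseteq\X^\ell$ be codes. Suppose that for each $d\in D$ there is a code $V_d\subseteq\X^\ell$ with
\begin{equation}
V_d\perp A,\qquad V_d\perp\{d\},\qquad p(A)+p(V_d)=1.
\label{eq:exchange}
\end{equation}
If $p(D)>p(A)$, then $\Theta(G,p)>1$.
\end{theorem}

\begin{IEEEproof}
Put $h=p(A)$. If $h=0$ the code $V_d\cup\{d\}$ has weight larger than one, and if $h=1$ so has $D$. Assume then $0<h<1$, and take $j_0$ from Lemma~\ref{lem:hats} with $D$ as the set of colours. Fix an integer $s$ so large that, with $\lambda=2s^2/h$,
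\begin{equation}
\left(\frac{p(D)}{h}\right)^{s}>16\,(s+1)\,j_0\,\lambda^{j_0}.
\label{eq:s}
\end{equation}
This is possible since the right hand side is a polynomial in $s$.

Our words have $k$ positions, each holding a word of length $\ell$, where $k$ is large compared with all the quantities above. We will place $A$ on a set $\sigma$ of positions and codes $V_d$ on the others, and then replace $A$ by $D$ in $s$ positions.

\emph{Choice of the positions.} For $\sigma\subseteq\{1,\ldots,k\}$, let $\beta(\sigma)=h^{|\sigma|}(1-h)^{k-|\sigma|}$. Let $\mathcal{S}$ be the family of sets $\sigma$ whose size lies between $hk/2$ and $(1+h)k/2$ and has a prescribed residue modulo $s+1$. For large $k$, by the law of large numbers, the residue can be chosen so that
\begin{equation}
\beta(\mathcal{S})\geq \frac{1}{2(s+1)} .
\end{equation}
Independently for each $\sigma\in\mathcal{S}$, \emph{select} $\sigma$ with probability $\pi=1/(4j_0\lambda^{j_0})$, and draw a uniformly random subset $P_\sigma\subseteq\sigma$ of size $s$. Two distinct selected sets $\sigma,\tau$ are \emph{in conflict} if
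\begin{equation}
\sigma\setminus\tau\subseteq P_\sigma\quad\mbox{and}\quad\tau\setminus\sigma\subseteq P_\tau .
\end{equation}
Their sizes then differ by at most $s$, and so they are equal. We call $|\sigma\setminus\tau|=|\tau\setminus\sigma|$ the \emph{order} of the conflict; it lies between $1$ and $s$. A selected set $\sigma$ is \emph{good} if
\begin{itemize}
\item[(a)] all its conflicts have order at least $j_0$;
\item[(b)] each position $i\notin\sigma$ belongs to at most one set in conflict with $\sigma$.
\end{itemize}

Condition on $\sigma$ being selected and on $P_\sigma$. There are at most $(sk)^j$ candidates $\tau$ for a conflict of order $j$. The candidates enter into conflict independently, each with probability at most $\pi(s/|\sigma|)^j$. The expected number of conflicts of order $j$ is therefore at most $\pi\lambda^j$, and (a) fails with probability at most $1/4$.

For $i\notin\sigma$, let $\varepsilon_i$ be the expected number of sets in conflict with $\sigma$ that contain $i$. These numbers are equal by symmetry, and their sum is at most $s^2\lambda^s$. By independence, (b) fails with probability at most
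\begin{equation}
\sum_{i\notin\sigma}\varepsilon_i^2\leq\frac{(s^2\lambda^s)^2}{k-|\sigma|}\leq\frac{2s^4\lambda^{2s}}{(1-h)k},
\end{equation}
which is below $1/4$ for large $k$. Thus each $\sigma\in\mathcal{S}$ is good with probability at least $\pi/2$, and we can fix the random choices so that the family $\mathcal{G}$ of good sets satisfies
\begin{equation}
\beta(\mathcal{G})\geq\frac{1}{16\,(s+1)\,j_0\,\lambda^{j_0}} .
\label{eq:good}
\end{equation}

\emph{The code.} For each pair of good sets $\sigma,\tau$ in conflict, regard the positions in $\sigma\setminus\tau$ and in $\tau\setminus\sigma$ as two teams, and fix a winning strategy for them. This is possible by (a). For $\sigma\in\mathcal{G}$ and $\bm{d}\in D^{P_\sigma}$, define $C(\sigma,\bm{d})=C_1\times\cdots\times C_k$ by
\begin{equation}
C_i=\begin{cases}
\{d_i\} & i\in P_\sigma,\\
A & i\in\sigma\setminus P_\sigma,\\
V_{g_i} & i\notin\sigma,
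\end{cases}
\end{equation}
with the following choice of $g_i\in D$. If $i$ belongs to a good set $\tau$ in conflict with $\sigma$, then $\tau$ is unique by (b). We let $g_i$ be the guess of player $i$, in the game of $\sigma$ and $\tau$, when the team $\sigma\setminus\tau\subseteq P_\sigma$ wears the hats given by $\bm{d}$. If there is no such $\tau$, then $g_i$ is arbitrary.

Each $C(\sigma,\bm{d})$ is a product of codes, hence a code. We check that $C(\sigma,\bm{d})\perp C(\tau,\bm{d}')$ whenever $(\sigma,\bm{d})\neq(\tau,\bm{d}')$.

If $\sigma=\tau$, this holds because $D$ is a code. If $\sigma\neq\tau$ are not in conflict, then, up to exchanging them, some $i\in\sigma\setminus P_\sigma$ is not in $\tau$. At this position the factors are $A$ and some $V_d$, and $A\perp V_d$. Finally, suppose that $\sigma$ and $\tau$ are in conflict. Give the hats $d_i$ to the team $\sigma\setminus\tau$ and the hats $d_i'$ to the team $\tau\setminus\sigma$. Some player guesses correctly, say $i\in\tau\setminus\sigma$. At this position the factors are $V_{d_i'}$ and $\{d_i'\}$, which are distinguishable by \eqref{eq:exchange}.

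The union of the sets $C(\sigma,\bm{d})$ is thus a code. Since every $V_d$ has weight $1-h$, its weight is
\begin{equation}
\sum_{\sigma\in\mathcal{G}}p(D)^s h^{|\sigma|-s}(1-h)^{k-|\sigma|}=\left(\frac{p(D)}{h}\right)^{s}\beta(\mathcal{G}),
\end{equation}
and this exceeds one by \eqref{eq:s} and \eqref{eq:good}.
\end{IEEEproof}

\section{The Lov\'asz threshold}
\label{sec:threshold}

Let $\Lambda$ be a connected bipartite graph on a set $\Y$ of $N\geq2$ vertices. Let $w(y)=+1$ on one side and $w(y)=-1$ on the other, with the sides named so that
\begin{equation}
\Delta=\sum_y w(y)\geq 0 .
\end{equation}
Note that $\Delta<N$. Consider the channel with output alphabet $\Y$ whose inputs are the vertices and the edges of $\Lambda$. A vertex is received unchanged, and an edge is received as one of its two ends. Regarded as subsets of $\Y$, two inputs are thus confusable when they intersect. Given a positive probability distribution $\mu$ on $\Y$, each such input $x$ gets the weight $p(x)=\mu(x)$. For this channel $\Theta=\vartheta=1$.

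Now add an input $*$ of weight $a>0$, confusable with all the vertices and with none of the edges. Call $G_\Lambda$ the resulting confusability graph, and set
\begin{equation}
Z=\sum_y\frac{1}{\mu(y)},\qquad \nu(y)=\frac{1}{Z\mu(y)} .
\end{equation}
We write $H(\nu)$ for the entropy of the distribution $\nu$.

\begin{theorem}
\label{th:main}
Assume that $e^{H(\nu)}\geq\Delta$. This holds for every $\Lambda$ if $\mu$ is uniform, and for every $\mu$ if $\Delta\leq1$. Then
\begin{equation}
\Theta(G_\Lambda,p)>1\iff\vartheta(G_\Lambda,p)>1\iff a>\frac{\Delta^2}{Z}.
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:unweighted}
For any connected bipartite $\Lambda$, form an unweighted graph $G$ by taking $k$ copies of each vertex, $2k$ copies of each edge and $t$ copies of $*$. Then
\begin{equation}
\Theta(G)>kN\iff\vartheta(G)>kN\iff t>\frac{k\Delta^2}{N}.
\end{equation}
On the other hand, $\alpha_1(G)=kN$ for all $t\leq k\Delta$.
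\end{corollary}

Before the proof we need a tiling lemma. A word of length $r$ without the letter $*$ can be identified with a box in $\Y^r$. Its weight is the product measure of the box, which we still denote by $\mu$, and two such words are distinguishable exactly when the boxes are disjoint. A word with one edge and $r-1$ vertices is a \emph{domino}. Every domino is distinguishable from $(*,\ldots,*)$. We call a set \emph{tileable} if it is a disjoint union of dominoes; its product with any set is then tileable too. The dominoes are the edges of a bipartite graph on $\Y^r$, whose sides are given by the sign $w(\bm{y})=\prod_i w(y_i)$. We speak accordingly of positive and negative points.

\begin{lemma}
\label{lem:tiling}
There is a constant $K_0$ such that, for all large $r$ and all integers $L\geq K_0r$, every set $T$ of $L\Delta^r$ positive points of $\Y^r$ can be partitioned into $T_0,\ldots,T_{L-1}$ so that each $\Y^r\setminus T_z$ is tileable.
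\end{lemma}

The principle that only linear obstructions to tiling survive in high powers appears, in a different form, in \cite{glt}.

\begin{IEEEproof}
Given real coefficients on the dominoes, call \emph{load} of a point the sum of the coefficients of the dominoes that contain it. We first obtain the load $1-1_T/L$ with non-negative coefficients.

Let $\delta(y)=\deg(y)/N$, so that $1/N\leq\delta(y)<1$, and let $g=1-\delta$. Give to a domino with its edge in coordinate $i$, and vertices $y_j$ elsewhere, the coefficient
\begin{equation}
\frac1N\int_0^1\prod_{j\neq i}\bigl(1-\theta\delta(y_j)\bigr)\,d\theta\ \geq\ \frac{1}{Nr}.
\label{eq:coeff}
\end{equation}
Differentiating $\prod_j(1-\theta\delta(y_j))$ with respect to $\theta$, we see that the resulting load is $1-g^{\otimes r}$. We still have to add $F=g^{\otimes r}-1_T/L$. Since $\sum_y w(y)g(y)=\Delta$, we have $\sum_{\bm{y}}w(\bm{y})F(\bm{y})=0$.

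Let $B$ be the vertex-edge incidence matrix of $\Lambda$, and let $\Pi=ww^\dagger/N$. As $\Lambda$ is connected, the range of $B$ is the orthogonal complement of $w$, so $I-\Pi=BQ$ for some matrix $Q$. From $\Pi^{\otimes r}F=0$ we get
\begin{equation}
F=\sum_{i=1}^r\left(\Pi^{\otimes(i-1)}\otimes BQ\otimes I^{\otimes(r-i)}\right)F .
\end{equation}
Hence $F$ is the load produced by the coefficients $(\Pi^{\otimes(i-1)}\otimes Q\otimes I^{\otimes(r-i)})F$ on the dominoes with their edge in coordinate $i$, for $i=1,\ldots,r$. The absolute row sums of $\Pi$ are one. If $K$ is the largest absolute row sum of $Q$, these coefficients are thus bounded in modulus by
\begin{equation}
K\|F\|_\infty\leq K\left((1-1/N)^r+1/L\right).
\end{equation}
With $K_0=2NK$ and $r$ large, this is at most $1/(Nr)$. Adding them to \eqref{eq:coeff} gives the required non-negative coefficients.

Now multiply by $L$. The incidence matrix of a bipartite graph is totally unimodular, so the integer load $L-1_T$ can also be obtained with non-negative integer coefficients. These define a bipartite multigraph with degrees at most $L$, which splits into $L$ matchings by K\H{o}nig's edge colouring theorem (see \cite{schrijver} for both facts). A point outside $T$ is covered by all the matchings, and a point of $T$ is missed by exactly one. Let $T_z$ be the set missed by the $z$-th.
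\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:unweighted}]
In $\mathbb{R}^\Y$ take the handle $\myc=\sqrt{\mu}$ and the unit vectors
\begin{equation}
\myu_x=\frac{1_x\sqrt{\mu}}{\sqrt{\mu(x)}}\quad(x\neq *),\qquad \myu_*=\frac{w}{\sqrt{Z\mu}},
\label{eq:rep}
\end{equation}
with operations performed componentwise. Since $w$ sums to zero on each edge, this is an orthonormal representation. Moreover $|\myu_x^\dagger\myc|^2=\mu(x)$ and $|\myu_*^\dagger\myc|^2=\Delta^2/Z$. So $a\leq\Delta^2/Z$ implies $\Theta\leq\vartheta\leq1$.

It remains to show that $a>\Delta^2/Z$ implies $\Theta>1$. If $\Delta=0$, Lemma~\ref{lem:tiling} with $T=\emptyset$ gives a tiling of $\Y^r$, and adding $(*,\ldots,*)$ yields a code of weight $1+a^r$. Assume from now on that $\Delta\geq1$. We build the sets required by Theorem~\ref{th:exchange} in five steps. The aim is to let about $L^2$ families of words containing $*$ share the same set $A$.

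\emph{1) A fixed prefix.} At least half of the $N^{r_0}$ points of $\Y^{r_0}$ are positive, and $N>\Delta$. So, for a large fixed $r_0$, Lemma~\ref{lem:tiling} provides two disjoint non-empty sets of positive points whose complements are tileable. Call the first set $U_0$. The second tiling pairs $U_0$ with a set $U_-$ of negative points, and the first tiling pairs $U_-$ with a set $U_+$. We obtain a partition
\begin{equation}
\Y^{r_0}=U_0\cup U_-\cup U_+\cup U'
\end{equation}
in which $U_0\cup U_-$, $U'$ and $U=U_-\cup U_+$ are tileable.

\emph{2) A type class.} Observe that $\sum_y\nu(y)\log(\nu(y)\mu(y))=-\log Z$. Moving $\nu$ slightly towards the uniform distribution, we find a distribution $\nu'$ with $H(\nu')>\log\Delta$ and
\begin{equation}
a':=\Delta^2\exp\sum_y\nu'(y)\log\bigl(\nu'(y)\mu(y)\bigr)<a .
\end{equation}
For each large $r$ choose a type class in $\Y^r$ made of positive points, in such a way that the types tend to $\nu'$; the sign can be adjusted by changing one letter. The class has $e^{rH(\nu')+o(r)}$ points, each of weight $\exp(r\sum_y\nu'(y)\log\mu(y)+o(r))$. Let $T$ consist of $L\Delta^r$ of them, with $L$ as large as possible. Then $L=e^{r(H(\nu')-\log\Delta)+o(r)}$ grows exponentially, and
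\begin{equation}
\frac{\mu(T)}{L^2}=(a')^r e^{o(r)} .
\label{eq:energy}
\end{equation}
Split $T$ into $T_0,\ldots,T_{L-1}$ by Lemma~\ref{lem:tiling}.

\emph{3) The sets $D$ and $A$.} Our words consist of
\begin{equation}
m=\left\lfloor \frac{L^2}{16\log L}\right\rfloor
\end{equation}
blocks of length $r_0+r$. Let $\Omega=\Y^{r_0}\times\Y^r$ and $\Gamma=U\times T$, and fix a tiling of $\Gamma$. Let $D_i$ be the set of words with $(*,\ldots,*)$ in block $i$ and a domino of this tiling in every other block. The union $D$ of $D_1,\ldots,D_m$ is a code, and
\begin{equation}
p(D)=m\,a^{r_0+r}\mu(\Gamma)^{m-1}.
\label{eq:pD}
\end{equation}

For $\omega\in\Gamma$, let $b(\omega)$ be $1$ if its prefix is in $U_+$ and $0$ otherwise, and let $z(\omega)$ be the index of the set $T_z$ containing its suffix. Put $q=\mu(U_+)/\mu(U)$ and $b_0=\lfloor qm-L/2\rfloor$, and define the ramp
\begin{equation}
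\phi(b)=\min\{\max\{b-b_0,0\},L\}.
\end{equation}
Let $A_1$ be the set of $(\omega_1,\ldots,\omega_m)\in\Gamma^m$ such that
\begin{equation}
\Bigl(\sum_i z(\omega_i)\Bigr)\bmod L\ <\ \phi\Bigl(\sum_i b(\omega_i)\Bigr),
\label{eq:A1}
\end{equation}
with residues taken in $\{0,\ldots,L-1\}$.

A \emph{context} for block $i$ is a choice of $\omega_j\in\Gamma$ for all $j\neq i$. Write $\bar b$ and $\bar z$ for the sums of $b(\omega_j)$ and of $z(\omega_j)$ over the context. We call the context \emph{typical} if $b_0\leq\bar b<b_0+L$. The difference $\phi(\bar b+1)-\phi(\bar b)$ is one for typical contexts and zero for the others. Let $A_2$ be the set of points of $\Omega^m$ that have one block in $U_0\times T_0$ and an atypical context in the remaining blocks. The set $A=A_1\cup A_2$ is a set of points, hence a code.

\emph{4) The completions.} Fix $i$ and a context, and let $\omega_i$ run over $\Omega$. We claim that the values giving points outside $A$ form a tileable set. Let $T'$ be the union of the sets $T_z$ with $(z+\bar z)\bmod L<\phi(\bar b)$. Note that a point of $A_2$ has exactly one block outside $\Gamma$, which here can only be block $i$.

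If the context is typical, let $z^*$ be the index with $(z^*+\bar z)\bmod L=\phi(\bar b)$. By \eqref{eq:A1}, the values giving points of $A$ form the set $(U\times T')\cup(U_+\times T_{z^*})$. Its complement in $\Omega$ is the disjoint union of the tileable sets
\begin{gather*}
U_0\times(\Y^r\setminus T_{z^*}),\qquad (U_0\cup U_-)\times T_{z^*},\\
U\times\bigl(\Y^r\setminus(T'\cup T_{z^*})\bigr),\qquad U'\times\Y^r .
\end{gather*}
If the context is atypical, the values giving points of $A$ form the set $(U\times T')\cup(U_0\times T_0)$. Its complement is the disjoint union of the tileable sets
\begin{equation*}
U_0\times(\Y^r\setminus T_0),\qquad U\times(\Y^r\setminus T'),\qquad U'\times\Y^r .
\end{equation*}
This proves the claim.

Let $V^{(i)}$ consist of all these dominoes, each joined to its context, together with all the points of $\Omega^m\setminus A$ in which some block $j\neq i$ lies outside $\Gamma$. These boxes partition $\Omega^m\setminus A$. So $V^{(i)}$ is a code, $V^{(i)}\perp A$, and $p(A)+p(V^{(i)})=1$. Furthermore $V^{(i)}\perp D_i$. Indeed, the dominoes have an edge in block $i$, where the words of $D_i$ have $*$, and the points are separated from those words in block $j$. Thus \eqref{eq:exchange} holds with $V_d=V^{(i)}$ for $d\in D_i$.

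\emph{5) The weights.} Under $\mu$ conditioned on $\Gamma^{m-1}$, the sum $\bar b$ is binomial with parameters $m-1$ and $q$. In an atypical context it deviates from its mean by at least $L/2-1\geq L/4$. By Hoeffding's inequality this has probability at most $2e^{-L^2/(8m)}\leq 2/L^2\leq1/m$. Hence
\begin{align}
p(A)&\leq\mu(\Gamma)^m+\mu(U_0)\mu(T_0)\mu(\Gamma)^{m-1}\nonumber\\
&\leq\mu(T)\,\mu(\Gamma)^{m-1}.
\end{align}
Using \eqref{eq:pD}, \eqref{eq:energy} and $\log L=O(r)$, we find
\begin{equation}
\frac{p(D)}{p(A)}\geq\frac{m\,a^{r_0+r}}{\mu(T)}=\left(\frac{a}{a'}\right)^r e^{o(r)},
\end{equation}
which exceeds one for large $r$. Theorem~\ref{th:exchange} then gives $\Theta>1$.

For the corollary, divide all the weights by $kN$. Then $\mu$ is uniform, $Z=N^2$ and $a=t/(kN)$, which gives the equivalences. A code of length one that contains $*$ consists otherwise of disjoint edges, and these cover at most $N-\Delta$ vertices. This gives the last statement.
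\end{IEEEproof}

The codes just built are very long. In general, unbounded length is necessary.

\begin{proposition}
\label{prop:length}
Let $\Delta\geq1$, and suppose that $N-1$ of the numbers $\nu(y)$ are algebraically independent over the rationals. Then for every $n$ there is an $a>\Delta^2/Z$ with $\alpha_n(G_\Lambda,p)=1$.
\end{proposition}

\begin{IEEEproof}
Otherwise, since there are finitely many codes of length $n$, one of them, say $C$, has weight larger than one for values of $a$ arbitrarily close to $\Delta^2/Z$. It must use the letter $*$, and it satisfies \eqref{eq:bessel} with equality for the vectors \eqref{eq:rep}. So $\myc^{\otimes n}=\sum_{\bm{x}\in C}(\myu_{\bm{x}}^\dagger\myc^{\otimes n})\myu_{\bm{x}}$. Dividing componentwise by $\myc^{\otimes n}$, we get
\begin{equation}
\sum_{\bm{x}\in C}\prod_{i=1}^n f_{x_i}(y_i)=1\qquad\mbox{for all }\bm{y}\in\Y^n,
\label{eq:identity}
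\end{equation}
where $f_x=1_x$ for $x\neq*$ and $f_*=\Delta w\nu$. These are polynomial equations in $\nu$ with integer coefficients, so they hold on the whole hyperplane $\sum_y\nu(y)=1$. That is, \eqref{eq:identity} holds for every $f_*$ with $\sum_y w(y)f_*(y)=\Delta$. Both $f_*=1$ and $f_*=1-1_e$, for an edge $e$, are of this kind. In passing from the first to the second, no term of \eqref{eq:identity} increases, and the term of a word containing $*$ decreases for some $\bm{y}$. This is a contradiction.
\end{IEEEproof}

\section{Connections with other results in channel theory}
\label{sec:connections}

Consider a channel whose graph is that of Corollary~\ref{cor:unweighted}, with $t\leq k\Delta$. Gallager's single-letter expurgated bound \cite{gallager} is infinite below $\log\alpha_1=\log(kN)$ and finite above it \cite{korn}. Dalai's bound \cite{dalai} is finite above $\log\vartheta$. The corollary says that, whenever these two rates differ, $E(R)$ really is infinite on an interval to the right of the first. So, in this family, $E(R)$ is finite at all rates above $\log\alpha_1$ exactly when Dalai's bound shows it to be.

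The example of the introduction is the path $1,2,3$ with uniform $\mu$. The five inputs other than the vertex $2$ form a pentagon, and Shannon's code
\begin{equation*}
(*,23),\quad(23,3),\quad(1,*),\quad(3,1),\quad(12,12)
\end{equation*}
has weight $a+7/9$. This gives the value $2/9$, against the threshold $\Delta^2/Z=1/9$. Our construction makes essential use of the noiseless input $2$, and we do not know whether the threshold remains $1/9$ without it. Nor do we know whether the entropy condition in Theorem~\ref{th:main} can be removed.

The closest relatives of Theorem~\ref{th:exchange} are the construction of Bohman and Holzman \cite{bh} and the recent product constructions for odd cycles of Itty, Rosin, Carstensen and Reichman \cite{itty} and of Gao, as formulated in \cite{bpz}. The latter start from a word that is confusable with only one codeword. They already give the case of Theorem~\ref{th:exchange} with equal weights, $|A|=1$ and $|D|=2$. What is needed for Theorem~\ref{th:main} is that any number of different completions can be combined with no loss in the condition $p(D)>p(A)$.

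Finally, our result has a reading in quantum theory. If the inputs are events, $\perp$ means exclusivity and the weights are probabilities, then $\Theta(G,p)\leq1$ is the exclusivity principle applied to arbitrarily many independent copies of an experiment \cite{afls}. In Bell experiments this principle is called local orthogonality \cite{fritz}. For the path $1,2,3$, Theorem~\ref{th:main} shows that the principle alone gives $a\leq1/Z$, which is the value attained by the quantum state and vectors in \eqref{eq:rep}. For uniform $\mu$ these are the vectors of the three-box paradox \cite{av}.

The same six events occur in Hardy's experiment \cite{hardy}. There, a no-signalling distribution satisfies
\begin{equation*}
P({+}{+}|01)=P({+}{+}|10)=P({-}{-}|11)=0,
\end{equation*}
and one asks how large $a=P({+}{+}|00)$ can be. Take $({+}{-}|11)$, $({+}{+}|11)$ and $({-}{+}|11)$ as the vertices $1,2,3$, take $({+}{-}|10)$ and $({-}{+}|01)$ as the edges $12$ and $23$, and take $({+}{+}|00)$ as $*$. Under local orthogonality, $a>0$ forces $\mu$ to be positive, since the complements of $1$ and of $3$ in $\Y$, and of $(2,2)$ in $\Y^2$, are tileable. Theorem~\ref{th:main} then gives $a\leq1/Z\leq1/9$. The bound obtained from two copies is $0.177$ \cite{das}. Whether the principle reaches the quantum value $0.0902$, as asked in \cite{das}, remains open.

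\end{document}
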